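\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,cite,enumitem}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\NetReg}{Net-Reg}
\DeclareMathOperator{\NetCCV}{Net-CCV}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\col}{col}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{\LARGE\bf Optimal Cumulative Constraint Violation for\\ Distributed Online Constrained Convex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies distributed online convex optimization with time-varying constraints in $\R^p$. Each agent privately observes part of the loss and part of the constraints, and no strictly feasible point is assumed. We ask how small the network cumulative constraint violation over $T$ rounds can be. Against dynamic benchmarks of path-length $P_T$, we obtain $\Oh(\sqrt{T(1+P_T)}+T^\kappa P_T)$ regret and $\Oh(T^{1-\kappa}\min\{p,\sqrt{p\log T},T^{\kappa/2}\})$ violation for any $\kappa\in(0,1)$. Against static benchmarks, we obtain $\Oh(\sqrt T)$ regret with $\Oh(\min\{\sqrt p\log T,\sqrt{T\log T}\})$ violation. If $p$ is fixed and $T$ is known, the violation drops to $\Oh((\log T)^{(p-1)/(p+1)})$. For $p\ge2$, earlier violation bounds at this regret were polynomial in $T$, even for a single agent. We also prove lower bounds for all algorithms. They match the first static bound when $p\ge16\log\log T$, the second for every fixed $p$, and the dynamic bound when $p$ is fixed or $p\ge T^\kappa$.

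\emph{Index Terms}---Cumulative constraint violation, distributed optimization, lower bounds, online optimization, regret.
\end{abstract}

\section{INTRODUCTION}

In online convex optimization, a decision is made before the convex loss of the round is known. Performance is measured by regret against a benchmark chosen in hindsight. Over $T$ rounds, the optimal regret is of order $\sqrt T$ for static benchmarks and $\sqrt{T(1+P_T)}$ for benchmarks of path-length $P_T$ \cite{zinkevich,ader}. If convex constraints also arrive after the decision, some violation is unavoidable. Early work bounded the signed sum of the constraint values \cite{mahdavi}. The cumulative constraint violation \cite{yuan} sums their positive parts, so slack in one round does not excuse a violation in another.

The centralized problem has seen rapid progress. With $\Oh(\sqrt T)$ static regret, the violation bound was reduced from $\Oh(T^{3/4})$ \cite{guo} to $\Oh(\sqrt T\log T)$ by Sinha and Vaze \cite{sv24}; see also \cite{yu26}. They also proved an $\Omega(\sqrt T)$ lower bound in a dimension that grows with $T$. In fixed dimension $p$, gradient descent with projection onto all past constraints has violation $\Oh(1)$ for $p=1$ \cite{vs25}, $\Oh(T^{1/3})$ for $p=2$ \cite{bmv1}, and $\Oh(\sqrt T)$ in general \cite{sarkar}. That algorithm cannot do better than $T^{(p-1)/(2p)}$ \cite{bmv2}. Smaller violation was obtained in \cite{sv25} at the price of larger regret. Dynamic benchmarks were treated in \cite{supantha}, with violation bounds of order at least $\sqrt T$.

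For networks of agents, Yi et al.\ \cite[Theorem 1]{yi} proved that a primal--dual algorithm achieves
\begin{equation}\label{eq:old}
\Oh\big(T^{1-\kappa}+T^\kappa(1+P_T)\big)\ \text{regret}\quad\text{and}\quad\Oh(T^{1-\kappa/2})\ \text{violation}
\end{equation}
for any $\kappa\in(0,1)$. For static benchmarks, Slater's condition reduces the violation to $\Oh(T^{1-\kappa})$ \cite{yislater}. Bounds of order $\sqrt T$ have been reported for a different distributed model with coupled constraints \cite{pan}.

This paper considers the problem of \cite{yi} with full-information feedback and without Slater's condition. The contributions are as follows.
\begin{itemize}
\item Theorem~\ref{th:dyn} improves both bounds in \eqref{eq:old}. The regret becomes $\Oh(\sqrt{T(1+P_T)}+T^\kappa P_T)$, and for fixed $p$ the violation becomes $\Oh(T^{1-\kappa})$.
\item Theorem~\ref{th:static} gives $\Oh(\sqrt T)$ static regret and $\Oh(\min\{\sqrt p\log T,\sqrt{T\log T}\})$ violation, with constants independent of $p$. Theorem~\ref{th:fixed} reduces the violation to order $(\log T)^{(p-1)/(p+1)}$ for fixed $p$. To our knowledge, these results are new even for one agent.
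\item Theorem~\ref{th:lower} gives matching lower bounds. In particular, $\Oh(\sqrt T)$ regret is incompatible with bounded violation for every $p\ge2$, and with a dimension-free $\Oh(\sqrt T)$ violation.
\end{itemize}

TABLE~\ref{tab} compares the static bounds. Our algorithms use more resources than those of \cite{yi}, as detailed in Remark~\ref{rem:cost}. The gaps that remain between the upper and lower bounds are listed in Remark~\ref{rem:tight}.

\begin{table}[ht]
\caption{Static regret and cumulative constraint violation under time-varying convex constraints.}\label{tab}
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
\hline
Reference&Problem type&Static regret&Violation&Condition\\\hline
\cite{sv24}&Centralized&$\Oh(\sqrt T)$&$\Oh(\sqrt T\log T)$&\\
\cite{sarkar}&Centralized&$\Oh(\sqrt T)$&$\Oh(\sqrt T)$&fixed $p$\\
\cite{bmv1}&Centralized&$\Oh(\sqrt T)$&$\Oh(T^{1/3})$&$p=2$\\
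\cite{sv25}&Centralized&$\tilde\Oh(\sqrt{pT}+T^\kappa)$&$\tilde\Oh(pT^{1-\kappa})$&\\
\cite{yi}&Distributed&$\Oh(T^{\max\{\kappa,1-\kappa\}})$&$\Oh(T^{1-\kappa/2})$&\\
\cite{yislater}&Distributed&$\Oh(T^{\max\{\kappa,1-\kappa\}})$&$\Oh(T^{1-\kappa})$&Slater\\\hline
Theorem~\ref{th:static}&Distributed&$\Oh(\sqrt T)$&$\Oh(\min\{\sqrt p\log T,\sqrt{T\log T}\})$&\\
Theorem~\ref{th:fixed}&Distributed&$\Oh(\sqrt T)$&$\Oh((\log T)^{(p-1)/(p+1)})$&fixed $p$, known $T$\\\hline
\end{tabular}
\end{table}

Section~\ref{sec:problem} states the problem. Sections~\ref{sec:dyn} and \ref{sec:static} treat dynamic and static benchmarks, Section~\ref{sec:lower} presents the lower bounds, and Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

\noindent{\bf Notations}: $\|\cdot\|$ is the Euclidean norm or the induced matrix norm, and $\Ball^p$ is the closed unit ball. We write $[n]=\{1,\dots,n\}$, $[\cdot]_+$ for the componentwise positive part, $\col$ for the stacking of vectors, and $\mathcal P_S$ for the projection onto $S$. For $g:\R^p\to\R^m$, the columns of $\partial g(x)\in\R^{p\times m}$ are subgradients of the components of $g$. Logarithms are natural unless a base is shown.

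\section{Problem Formulation}\label{sec:problem}

There are $n$ agents and a known set $\mathbb X\subseteq\R^p$. In round $t$, agent $i$ picks $x_{i,t}\in\mathbb X$. It then observes $\partial f_{i,t}$, $g_{i,t}$ and $\partial g_{i,t}$ at $x_{i,t}$, where $f_{i,t}:\mathbb X\to\R$ is its local loss and $g_{i,t}:\mathbb X\to\R^{m_i}$ is its local constraint function. Let $f_t=\frac1n\sum_if_{i,t}$ and $g_t=\col(g_{1,t},\dots,g_{n,t})$.

A benchmark is a sequence $y_{[T]}=(y_1,\dots,y_T)$ in $\mathbb X$ with $g_t(y_t)\le0$ for all $t\in[T]$. The set of benchmarks is $\mathcal X_T$. A benchmark has path-length $P_T=\sum_{t<T}\|y_{t+1}-y_t\|$, and it is static if $P_T=0$. As in \cite{yi}, the network regret and the network cumulative constraint violation are
\begin{align*}
\NetReg(y_{[T]})&=\frac1n\sum_{i=1}^n\sum_{t=1}^Tf_t(x_{i,t})-\sum_{t=1}^Tf_t(y_t),&
\NetCCV&=\frac1n\sum_{i=1}^n\sum_{t=1}^T\|[g_t(x_{i,t})]_+\|.
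\end{align*}
In round $t$, agent $j$ can send a message to agent $i$ if $(j,i)$ belongs to the edge set $\mathcal E_t$.

\begin{assumption}\label{as:f}
The set $\mathbb X\subseteq R\Ball^p$ is closed and convex. All $f_{i,t}$ and $g_{i,t}$ are convex, with $\|\partial f_{i,t}\|\le G$ and $\|\partial g_{i,t}\|\le G$ on $\mathbb X$. A static benchmark exists for every $T$.
\end{assumption}

\begin{assumption}\label{as:g}
There is an integer $B$ such that the directed graph $([n],\mathcal E_t\cup\dots\cup\mathcal E_{t+B-1})$ is strongly connected for every $t$.
\end{assumption}

Both assumptions are among those made in \cite{yi}. Throughout, $T\ge3$. Constants hidden in $\Oh(\cdot)$ may depend on $n$, $B$, $R$, $G$ and $\kappa$. They depend on $p$ only when we write $\Oh_p(\cdot)$.

\section{Distributed Online Algorithm for Dynamic Benchmarks}\label{sec:dyn}

This section first reduces the network problem to a game for one learner, and then builds a learner for that game. The reduction and the division into stages are reused in Section~\ref{sec:static}.

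\subsection{Algorithm Description}

\emph{1) The half-space game.} Let $X=\mathbb X/R\subseteq\Ball^p$. At step $k$, a learner picks $x_k\in X$. It then receives a vector $\ell_k\in\Ball^p$ and a set $C_k$, which is a closed half-space or $\R^p$. Some point $y^\circ\in X$ lies in every $C_k$. The violation at step $k$ is $v_k=\dist(x_k,C_k)\le2$. A comparator is a sequence $y_k\in X\cap C_k$. Its path-length is denoted by $P$, and the regret against it is $\Reg=\sum_k\ip{\ell_k}{x_k-y_k}$.

Split the rounds into blocks of length $H=n^2B$. During block $k$, all agents play the same point $Rx_k$. Agent $i$ summarizes the block in a packet with the three entries
\begin{equation}\label{eq:packet}
a_{i,k}=\sum_t\partial f_{i,t}(Rx_k),\quad
e_{i,k}=\max_t\|[g_{i,t}(Rx_k)]_+\|,\quad
\zeta_{i,k}=\frac{\partial g_{i,t'}(Rx_k)\,[g_{i,t'}(Rx_k)]_+}{e_{i,k}}.
\end{equation}
Here $t$ ranges over the block, $t'$ attains the maximum, and $\zeta_{i,k}=0$ if $e_{i,k}=0$. Let $(e_k,\zeta_k)$ be the entries of the first agent with the largest $e_{i,k}$, and set
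\begin{equation}\label{eq:feedback}
\ell_k=\frac1{nHG}\sum_{i=1}^na_{i,k},\qquad C_k=\{x:\ e_k+R\ip{\zeta_k}{x-x_k}\le0\}.
\end{equation}
Spreading the packets takes one block. Algorithm~\ref{alg:net} absorbs this delay by alternating between two copies of the learner, as in \cite{delay}.

\begin{algorithm}[ht]
\caption{Distributed Online Algorithm}\label{alg:net}
\textbf{Input}: a deterministic learner for the half-space game. Each agent keeps one copy for the odd blocks and one for the even blocks.

In block $k=1,2,\dots$, each agent $i$ does the following.
\begin{enumerate}
\item Obtain $x_k$ from the copy for this block, play $Rx_k$ throughout, and form the packet \eqref{eq:packet}.
\item Meanwhile, if $k\ge2$, devote the $j$-th group of $nB$ rounds to agent $j$'s packet from block $k-1$. Once this packet is known, send it to all out-neighbors in every round of the group.
\item At the end of the block, if $k\ge2$, pass $(\ell_{k-1},C_{k-1})$ to the other copy.
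\end{enumerate}
\end{algorithm}

\emph{2) Stages.} Our learners run a routine at a scale $\lambda$, which acts as an inverse stepsize. After each step the routine reports a gain $\Delta_k\ge0$, the increase of its potential caused by $C_k$. A gain lowers the regret bound by $\lambda\Delta_k/2$, so a constant total gain pays for a restart at scale $2\lambda$. Regret cannot fall below $-2N$ in $N$ steps, so the scale doubles only $\Oh(\log N)$ times. The exponential potential of \cite{sv24} exploits the same lower bound on regret.

\begin{algorithm}[ht]
\caption{Stage Scheme}\label{alg:stage}
\textbf{Input}: a routine and a cap $\Lambda\in\{1,2,4,\dots\}\cup\{\infty\}$. Start with $\lambda=1$.
\begin{enumerate}
\item Open a stage by starting the routine afresh at scale $\lambda$.
\item If $\lambda<\Lambda$, close the stage as soon as it has $\lambda^2$ steps or its gains sum to at least $16$. Then double $\lambda$ and return to 1). A stage with $\lambda=\Lambda$ is never closed.
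\end{enumerate}
\end{algorithm}

\emph{3) The work function routine.} Let $\Lambda<\infty$ and $\rho=\Lambda/\lambda\ge1$, and number the steps of the stage from $1$. Put $V_0=0$ and
\begin{align*}
V_k(x)&=\min_{y\in X\cap C_k}\big\{V_{k-1}(y)+\ip{\ell_k}{y}/\lambda+2\rho\|x-y\|\big\},\\
\psi_k(\theta)&=\min_{x\in X}\big\{V_k(x)+\tfrac12\|x\|^2+\ip\theta x\big\},\\
\psi_k^+(\theta)&=\min_{x\in X\cap C_k}\big\{V_{k-1}(x)+\tfrac12\|x\|^2+\ip\theta x\big\}.
\end{align*}
Let $\nu$ be the distribution on $\rho\Ball^p$ with density proportional to $e^{-p\|\theta\|}$. The routine plays and reports
\[
x_k=\E_\nu[\nabla\psi_{k-1}(\theta)],\qquad\Delta_k=\E_\nu[\psi_k^+(\theta)-\psi_{k-1}(\theta)].
\]
The gradient $\nabla\psi_{k-1}(\theta)$ is the minimizer in the definition of $\psi_{k-1}$, so $x_k\in X$. This point is a regularized form of Sellke's functional Steiner point \cite{sellke}.

\emph{4) The dynamic learner.} Fix $\kappa\in(0,1)$ and restart in epochs of $N=1,2,4,\dots$ steps. In each epoch, let $\Lambda_0>\Lambda_1>\cdots$ be the powers of two in $[N^\kappa,2\max\{N^\kappa,\sqrt N\})$. For each $j$, run Algorithm~\ref{alg:stage} with the work function routine and cap $\Lambda_j$, and call its points $x_k^{(j)}$. Play their average with weights proportional to $2^{-j}\exp(-\sum_{l<k}\ip{\ell_l}{x_l^{(j)}}/\sqrt N)$. This aggregation follows \cite{ader}.

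\subsection{Performance Analysis}

\begin{theorem}\label{th:dyn}
Under Assumptions~\ref{as:f} and \ref{as:g}, Algorithm~\ref{alg:net} with the dynamic learner satisfies, for all $T$ and all $y_{[T]}\in\mathcal X_T$,
\begin{align*}
\NetReg(y_{[T]})&=\Oh\big(\sqrt{T(1+P_T)}+T^\kappa P_T\big),\\
\NetCCV&=\Oh\big(T^{1-\kappa}\min\{p,\sqrt{p\log T},T^{\kappa/2}\}\big).
\end{align*}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:dyn}.
\end{proof}

\begin{remark}
Since $\sqrt{T(1+P_T)}\le T^{1-\kappa}+T^\kappa(1+P_T)$, neither bound exceeds its counterpart in \eqref{eq:old}. For $\kappa=1/2$ and fixed $p$, the violation falls from $T^{3/4}$ to $T^{1/2}$. The static regret is $\Oh(\sqrt T)$ for every $\kappa$, so only the coefficient of $P_T$ is traded against violation. The factor $\min\{p,\sqrt{p\log T}\}$ arises as in the analysis of Steiner points for convex body chasing \cite{bklls,sellke}. Chasing methods were applied to shrinking feasible sets in \cite{cones}.
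\end{remark}

\begin{remark}\label{rem:cost}
Unlike in \cite{yi}, the agents must know their own indices and $n$, $B$, $R$, $G$. A message contains $2p+1$ numbers derived from local feedback, rather than one decision vector. No mixing matrices are needed. All learners in this paper are defined through exact integrals and convex programs, and we make no claim about their running time.
\end{remark}

\section{Distributed Online Algorithms for Static Benchmarks}\label{sec:static}

A static benchmark satisfies all past constraints, so the learner may confine itself to $S_k=X\cap C_1\cap\dots\cap C_k$, with $S_0=X$. These sets are kept across stages.

\subsection{Algorithm Description}

\emph{1) The multiscale routine.} For a nonempty compact convex set $S\subseteq\Ball^p$, $\theta\in\R^p$ and $r>0$, define
\begin{align*}
E_r(z;S,\theta)&=\min_{y\in S}\Big\{p\ip\theta y+\frac p2\|y\|^2+\frac{\|z-y\|^2}{2r^2}\Big\},\\
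\Psi_r(S,\theta)&=-\frac1p\log\int_{\R^p}\frac{e^{-E_r(z;S,\theta)}}{(2\pi r^2)^{p/2}}\,dz.
\end{align*}
The gradient of $\Psi_r$ in $\theta$ is the mean of a log-concave distribution. A half-space that misses this mean by $10r$ raises $\Psi_r$ by at least $1/(4p)$. To detect violations of all sizes, we combine $J$ resolutions with the weights
\begin{equation}\label{eq:weights}
w_j=j^{-2}-(j+1)^{-2}\ \ (j<J),\quad w_J=J^{-2},\qquad\text{so that}\quad\sum_{i\ge j}w_i=j^{-2},\quad\sum_jjw_j<2.
\end{equation}
At scale $\lambda$, take $J=2\log_2\lambda+1$ and $r_j=2^{-j}/\sqrt p$, and let
\begin{equation}\label{eq:Psi}
\Psi(S,\theta)=\max\Big\{\sum_{j=1}^Jw_j\Psi_{r_j}(S,\vartheta_j):\ \sum_{j=1}^Jw_j\vartheta_j=\theta\Big\}.
\end{equation}
The maximization forces all $J$ distributions to have the same mean, so one point serves every resolution. Let $\theta_k$ be $1/\lambda$ times the sum of the vectors $\ell_l$ received in the current stage up to step $k$. The routine plays and reports
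\[
x_k=\nabla_\theta\Psi(S_{k-1},\theta_{k-1}),\qquad\Delta_k=\Psi(S_k,\theta_{k-1})-\Psi(S_{k-1},\theta_{k-1}).
\]
The \emph{static learner} is Algorithm~\ref{alg:stage} with this routine and $\Lambda=\infty$.

\emph{2) The conic learner.} For fixed $p$, a potential on cones gives a sharper bound. Let $\mathcal K_r(S)=\{\eta(y,1):y\in S+r\Ball^p,\ \eta\ge0\}\subseteq\R^{p+1}$ and
\[
\Phi_r(S,\theta)=-\log\int_{\mathcal K_r(S)}e^{-\ip\theta z}\,dz\in[-\infty,\infty),\qquad\theta\in\R^{p+1}.
\]
Given $T$, put $\varepsilon=(\log T)^{-2/(p+1)}$ and $\beta=c_p\sqrt T/\varepsilon$, where the constant $c_p$ is fixed in Appendix~\ref{app:fixed}. Define $\Phi$ from $\Phi_r$ as in \eqref{eq:Psi}, now with $J=\lceil\log_2T\rceil$ and $r_j=2^{-j}\varepsilon$.

The learner first runs the static learner, started at the power of two $\lambda_0\in(\sqrt T,2\sqrt T]$ instead of $1$. When a stage with $\lambda\ge\beta$ would open, it switches permanently to the following rule, with $\theta$ initialized to $(0,\beta)$:
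\begin{equation}\label{eq:conic}
\eta_k(\hat x_k,1)=\nabla_\theta\Phi(S_{k-1},\theta_{k-1}),\quad x_k=\mathcal P_{S_{k-1}}(\hat x_k),\quad\theta_k=\theta_{k-1}+(\ell_k,-\ip{\ell_k}{\hat x_k}).
\end{equation}

\subsection{Performance Analysis}

\begin{theorem}\label{th:static}
Under Assumptions~\ref{as:f} and \ref{as:g}, Algorithm~\ref{alg:net} with the static learner satisfies, for all $T$ and all static $y_{[T]}\in\mathcal X_T$,
\[
\NetReg(y_{[T]})=\Oh(\sqrt T),\qquad\NetCCV=\Oh\big(\min\{\sqrt p\log T,\sqrt{T\log T}\}\big).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:static}.
\end{proof}

\begin{theorem}\label{th:fixed}
Under Assumptions~\ref{as:f} and \ref{as:g}, Algorithm~\ref{alg:net} with the conic learner for horizon $T$ satisfies, for all static $y_{[T]}\in\mathcal X_T$,
\[
\NetReg(y_{[T]})=\Oh(\sqrt T),\qquad\NetCCV=\Oh_p\big((\log T)^{\frac{p-1}{p+1}}\big).
\]
\end{theorem}
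\begin{proof}
See Appendix~\ref{app:fixed}.
\end{proof}

\begin{remark}
Theorem~\ref{th:static} improves the dimension-free bound of \cite{sv24} by a factor $\sqrt{\log T}$. In the plane, Theorem~\ref{th:fixed} replaces the $T^{1/3}$ of \cite{bmv1} by $(\log T)^{1/3}$. The potential $\Psi_r$ is a weighted logarithmic form of the Wills functional \cite{hadwiger}, and $-\Phi_r$ is the logarithm of the characteristic function of a cone \cite{guler}. Volumes of enlarged sets at many resolutions were used for contextual search in \cite{liu}. For online inverse optimization, a related cutting-plane problem without losses, the optimal order $\sqrt p$ was obtained in \cite{sakaue,gupta}; the former also combines several scales.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

In this section $\mathbb X=\Ball^p$, $R=1$ and $G=2$, and the network is arbitrary. An instance is a deterministic sequence of affine functions satisfying Assumption~\ref{as:f}. The algorithm may be randomized, may know $T$, and may give every agent all functions of the past rounds.

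\begin{theorem}\label{th:lower}
\begin{enumerate}[label=(\alph*)]
\item Let $1\le\Lambda\le T/200$. Suppose $\E[\NetReg(y_{[T]})]\le T/200+\Lambda P_T$ for all instances and all $y_{[T]}\in\mathcal X_T$. Then, for an absolute constant $c>0$, some instance has
\[
\E[\NetCCV]\ge c\,\frac T\Lambda\sqrt{\min\{p,\Lambda\}}.
\]
\item Let $\gamma\in(0,1)$. Suppose $\E[\NetReg(y_{[T]})]\le T^{1-\gamma}$ for all instances and all static $y_{[T]}\in\mathcal X_T$. If $p\ge16\log\log T$ and $T\ge T_\gamma$, then some instance has
\[
\E[\NetCCV]\ge c_\gamma\min\{\sqrt p\log T,\sqrt{T\log T}\}.
\]
If $p\ge2$ and $T\ge T_{\gamma,p}$, then some instance has $\E[\NetCCV]\ge c_{\gamma,p}(\log T)^{\frac{p-1}{p+1}}$. These positive constants depend only on their subscripts.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\begin{remark}\label{rem:tight}
By part (b), Theorem~\ref{th:static} has the optimal order for $p\ge16\log\log T$, and Theorem~\ref{th:fixed} has the optimal order for every fixed $p\ge2$. For $p=1$ the violation is already bounded. Allowing regret $T^{1-\gamma}$ would change only the constants.

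For large $T$, the regret bound of Theorem~\ref{th:dyn} meets the hypothesis of part (a) with $\Lambda=\Oh(T^\kappa)$. Its violation bound is therefore optimal for fixed $p$ and for $p\ge T^\kappa$. In particular, the exponent $1-\kappa/2$ in \eqref{eq:old} is the best possible among dimension-free bounds with that dependence on $P_T$.

Two gaps remain. For intermediate $p$, the dynamic bounds differ by a factor of order at most $\sqrt{\min\{p,\log T\}}$. For unbounded $p<16\log\log T$, we do not determine the static order.
\end{remark}

\begin{remark}
The proof uses the coordinate-sign device of \cite{fl} and layered caps like those in \cite{bmv2}. Geometrically growing losses make the construction work against every algorithm. An $\Omega(\sqrt{T\log T})$ bound caused by noisy constraint values appears in \cite{aggarwal}, whereas the feedback here is exact.
\end{remark}

\section{CONCLUSIONS}\label{sec:conc}

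We determined the smallest order of network cumulative constraint violation that is compatible with $\Oh(\sqrt T)$ static regret, both in fixed and in large dimension. We also determined the trade-off between violation and dynamic regret in fixed dimension and in the dimension-free regime. Besides the gaps in Remark~\ref{rem:tight}, it remains to find efficient implementations and to treat bandit feedback and strongly convex losses.

\appendix
\subsection{Useful Lemmas}

The first lemma collects the published facts that we use.

\begin{lemma}\label{lem:facts}
Let $z$ have a log-concave density proportional to $e^{-E}$, with mean $m$.
\begin{enumerate}[label=(\alph*)]
\item (Gr\"unbaum's inequality \cite{lv}) Every closed half-space containing $m$ has probability at least $1/e$.
\item If $E(z)-\|z\|^2/(2s)$ is convex for some $s>0$, then $\E e^{\ip h{z-m}}\le e^{s\|h\|^2/2}$ for all $h$. This is the variance inequality of \cite{bl}, applied to each exponential tilt.
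\item If a coordinate $\xi$ of $z$ is nonnegative, then $\E\xi^l\le l!\,(\E\xi)^l$ for all integers $l\ge1$ \cite{bmp}.
\end{enumerate}
In addition, the following statements hold.
\begin{enumerate}[label=(\alph*),resume]
\item For a unit vector $u\in\R^q$ and $\omega\in[0,1)$, the cap $\{\theta:\ip u\theta>\omega\}$ covers at most a fraction $e^{-q\omega^2/2}$ of the unit sphere \cite{ball}.
\item On at most $N$ steps with losses in $[-1,1]$, exponential weights with prior $\pi$ and rate $1/\sqrt N$ has regret at most $\sqrt N(\log(1/\pi_j)+1/2)$ against expert $j$ \cite{cbl}.
\end{enumerate}
\end{lemma}

Next, we transfer bounds from the game to the network.

\begin{lemma}\label{lem:net}
In Algorithm~\ref{alg:net}, all agents play the same points and each copy faces a half-space game. For every $y_{[T]}\in\mathcal X_T$, the two copies have comparators of path-length at most $P_T/R$ such that, counting complete blocks only,
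\[
\NetReg(y_{[T]})\le HGR(\Reg^{\rm odd}+\Reg^{\rm even}+2)+HGP_T,\qquad
\NetCCV\le\sqrt nHGR\Big(2+\sum_kv_k\Big).
\]
\end{lemma}
\begin{proof}
By Assumption~\ref{as:g}, a packet reaches a new agent in every $B$ rounds until all agents have it. Hence all agents know $(\ell_k,C_k)$ before block $k+2$, and their copies agree by induction.

Clearly $\|\ell_k\|\le1$ and $\|\zeta_k\|\le G$. If $e_k>0$, let $i$ and $t_k$ be the agent and round that define it. If $g_{i,t_k}(y)\le0$, convexity gives
\[
0\ge\ip{[g_{i,t_k}(Rx_k)]_+}{g_{i,t_k}(y)}/e_k\ge e_k+\ip{\zeta_k}{y-Rx_k},
\]
so $y/R\in C_k$. If $e_k=0$, then $C_k=\R^p$, and we let $t_k$ be any round of the block. A static benchmark therefore supplies $y^\circ$. Moreover, the points $y_{t_k}/R$ of each parity form a comparator of path-length at most $P_T/R$.

By convexity, the network regret in block $k$ is at most $HGR\ip{\ell_k}{x_k-y_{t_k}/R}$ plus $HG$ times the path-length of $y_{[T]}$ inside the block. In each round of the block, $\|[g_t(Rx_k)]_+\|\le\sqrt n\,e_k\le\sqrt nGRv_k$. A round of the final incomplete block adds at most $2GR$ to the regret and $2\sqrt nGR$ to the violation.
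\end{proof}

The following inequality describes one step of either routine.

\begin{lemma}\label{lem:step}
Let $U\le U^+$ be finite concave functions on $\R^p$, and let $C$ be $\R^p$ or $\{y:\ip uy\le b\}$ with $\|u\|=1$. Suppose that, at some $\theta$ and $x$,
\begin{equation}\label{eq:smooth}
U(\theta+h)\ge U(\theta)+\ip hx-\tfrac12\|h\|^2\quad\text{for all }h.
\end{equation}
If $C$ is a half-space, suppose also that $U^+(\theta)\ge U(\theta+\mu u)-\mu b$ for all $\mu\ge0$. Then $\Delta=U^+(\theta)-U(\theta)$ satisfies $\dist(x,C)^2\le2\Delta$, and
\[
U^+(\theta+h)\ge U(\theta)+\tfrac12\Delta+\ip hx-\|h\|^2\quad\text{for all }h.
\]
\end{lemma}
\begin{proof}
If $v=\dist(x,C)>0$, take $\mu=v$ to get $\Delta\ge v(\ip ux-b)-v^2/2=v^2/2$. For the second claim, concavity gives $U^+(\theta+h)\ge\frac12U^+(\theta)+\frac12U(\theta+2h)$. Now apply \eqref{eq:smooth}.
\end{proof}

Call a routine \emph{admissible} if $v_k^2\le2\Delta_k$ at every step and if, over the first $\tau$ steps of any stage,
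\begin{equation}\label{eq:adm}
\sum_k\ip{\ell_k}{x_k-y_k}+\frac\lambda2\sum_k\Delta_k\le3\lambda+\frac\tau\lambda+2\Lambda P
\end{equation}
for every comparator, where $P$ is its path-length within the stage. When $\Lambda=\infty$, we consider only comparators that are constant over the whole game, and we read $\Lambda P$ and $N/\Lambda$ as $0$.

\begin{lemma}\label{lem:stage}
Run Algorithm~\ref{alg:stage} with an admissible routine for at most $N$ steps, and let $M=\log(2N)+N/\Lambda$. Then
\[
\Reg\le20\sqrt N+N/\Lambda+2\Lambda P,
\]
and there are at most $\log_2N+2$ stages. The gains of the steps that do not close a stage sum to $\Oh(M)$, and $\sum_kv_k^2=\Oh(M)$.
\end{lemma}
\begin{proof}
Set aside the terms $2\Lambda P$, and the term $\tau/\Lambda$ of the capped stage. By \eqref{eq:adm}, a stage at scale $\lambda$ then has regret at most $4\lambda$. If it is closed by its gains, the bound is $4\lambda-8\lambda$, and the saving $8\lambda$ equals the bound for the next stage. What remains is $4$ for the first stage and $8\lambda$ for each stage closed by its length. The latter stages have $\lambda\le\sqrt N$, so the total is at most $4+16\sqrt N$.

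The regret against $y^\circ$ is at least $-2\tau$. Hence a stage closed by its gains has $4\lambda\le2\tau$. Every closed stage thus has $\lambda\le N$, which bounds the number of stages. In a stage with $\lambda<\Lambda$, the gains before the closing step sum to less than $16$. In the capped stage, \eqref{eq:adm} with $y^\circ$ gives $\sum_k\Delta_k\le6+6N/\Lambda$. Finally, use $v_k^2\le4$ at closing steps and $v_k^2\le2\Delta_k$ elsewhere.
\end{proof}

\subsection{Proof of Theorem~\ref{th:dyn}}\label{app:dyn}

We first check the regret inequality.

\begin{lemma}\label{lem:work}
The work function routine is admissible.
\end{lemma}
\begin{proof}
Each $V_k$ is convex and $2\rho$-Lipschitz. The objectives defining $\psi_{k-1}$ and $\psi_k^+$ are $1$-strongly convex. Hence both functions are concave and continuously differentiable, their gradients are the minimizers, and they satisfy \eqref{eq:smooth} with $x$ equal to the gradient.

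For $\|\theta\|\le\rho$, the function $\frac12\|x\|^2+\ip\theta x$ is $2\rho$-Lipschitz on $X$. Substitute the definition of $V_k$ into $\psi_k$ and minimize over $x$ first. The minimum is attained at $x=y$, so
\begin{equation}\label{eq:shift}
\psi_k(\theta)=\psi_k^+(\theta+\ell_k/\lambda)\quad\text{for }\|\theta\|\le\rho.
\end{equation}
Apply Lemma~\ref{lem:step} at the origin to $U(h)=\E_\nu\psi_{k-1}(\theta+h)$ and $U^+(h)=\E_\nu\psi_k^+(\theta+h)$. Its last hypothesis holds because $\mu(\ip ux-b)\le0$ on $C_k$. We obtain $v_k^2\le2\Delta_k$ and
\[
\E_\nu\psi_k-\E_\nu\psi_{k-1}\ge\tfrac12\Delta_k+\ip{\ell_k}{x_k}/\lambda-1/\lambda^2.
\]
By induction, every comparator has $V_\tau(y_\tau)\le\sum_k\ip{\ell_k}{y_k}/\lambda+2\rho P$. Therefore
\begin{equation}\label{eq:range}
\psi_\tau(\theta)-\psi_0(\theta)\le\sum_k\ip{\ell_k}{y_k}/\lambda+2\rho P+\tfrac12+\ip\theta{y_\tau}+\|\theta\|.
\end{equation}
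The distribution $\nu$ is symmetric. Also $\E_\nu\|\theta\|\le1$, since $\|\theta\|$ is a Gamma variable of mean $1$ conditioned to be at most $\rho$. Summing the one-step bounds and multiplying by $\lambda$ gives \eqref{eq:adm}.
\end{proof}

We then bound the violation linearly in the gains.

\begin{lemma}\label{lem:linear}
With this routine, $\Lambda\le2N$ and at most $N$ steps, Algorithm~\ref{alg:stage} has $\sum_kv_k=\Oh(p\omega M)$, where $\omega=\min\{1,\sqrt{6\log(2N)/p}\}$.
\end{lemma}
\begin{proof}
If $p>N$, Lemma~\ref{lem:stage} gives $\sum_kv_k=\Oh(\sqrt{NM})$. This suffices because $p\omega\ge\sqrt p$ and $M\ge1$. So assume $p\le N$.

Fix a stage and let $d_k=\psi_k^+-\psi_{k-1}\ge0$. On $\rho\Ball^p$ we have $d_k\le8\rho$, because the common objective is $4\rho$-Lipschitz on $X$. Let $\sigma$ be the uniform distribution on the sphere of radius $\rho$. By \eqref{eq:shift}, $\psi_k-\psi_{k-1}\ge d_k-1/\lambda$ on this sphere. Summing and using \eqref{eq:range} with $y^\circ$ yields
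\begin{equation}\label{eq:sphere}
\frac1\rho\sum_{k=1}^\tau\E_\sigma d_k\le\frac1\rho\Big(\frac{2\tau}\lambda+\frac12+\rho\Big)\le\frac{2\tau}\Lambda+\frac32.
\end{equation}

Suppose $v_k>0$. Let $u$ be the inward unit normal of $C_k$, and put $\hat\theta=\theta/\|\theta\|$. Since $\E_\nu\nabla\psi_k^+\in C_k$, the divergence theorem gives
\[
v_k\le\E_\nu\ip u{\nabla d_k}=p\,\E_\nu[d_k\ip u{\hat\theta}]+\alpha\,\E_\sigma[d_k\ip u{\hat\theta}].
\]
Here $\alpha$ is the boundary value of the density of $\nu$ times the area of the sphere. That value is at most $1/\vol(\rho\Ball^p)$, so $\alpha\le p/\rho$. By Lemma~\ref{lem:facts}(d), the event $\ip u{\hat\theta}>\omega$ has probability at most $(2N)^{-3}$ under both distributions. Hence
\[
v_k\le p\omega\big(\Delta_k+\E_\sigma d_k/\rho\big)+16p\rho(2N)^{-3}\le p\omega\big(\Delta_k+\E_\sigma d_k/\rho\big)+4/N.
\]
Sum this over the steps that do not close a stage, using Lemma~\ref{lem:stage} and \eqref{eq:sphere}. The closing steps contribute $\Oh(\log(2N))$.
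\end{proof}

The theorem now follows by combining the caps within an epoch of length $N$.

\noindent{\bf (i)} The prior weight of the cap $\Lambda_j$ is at least $2^{-j-1}$. By Lemma~\ref{lem:facts}(e), aggregation costs at most $(j+2)\sqrt N$ against this cap. If $j\ge1$, then $\Lambda_0<2\sqrt N$, and so $j\sqrt N\le2^j\sqrt N\le2N/\Lambda_j$. Lemma~\ref{lem:stage} now gives $\Reg=\Oh(\sqrt N+N/\Lambda_j+\Lambda_jP)$ for every $j$. Choose the cap in $[\Lambda^*,2\Lambda^*)$, where $\Lambda^*=\max\{N^\kappa,\sqrt{N/(1+P)}\}$. This gives $\Reg=\Oh(\sqrt{N(1+P)}+N^\kappa P)$.

\noindent{\bf (ii)} By convexity, $v_k\le\max_j\dist(x_k^{(j)},C_k)$. The values of $M$ for the different caps sum to $\Oh(N^{1-\kappa}+\log^2(2N))=\Oh(N^{1-\kappa})$. Lemma~\ref{lem:linear} gives $\sum_kv_k=\Oh(p\omega N^{1-\kappa})$. Lemma~\ref{lem:stage} gives $\sum_kv_k^2=\Oh(N^{1-\kappa})$, and hence $\sum_kv_k=\Oh(N^{1-\kappa/2})$ by the Cauchy--Schwarz inequality.

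The epoch lengths grow geometrically and are at most $T$. Summing over the epochs and applying Lemma~\ref{lem:net} completes the proof.

\subsection{Proof of Theorem~\ref{th:static}}\label{app:static}

We begin with a single resolution. Let $m$ be the mean of the density proportional to $e^{-E_r(z;S,\theta)}$. Let $C=\{y:\ip uy\le b\}$, with $\|u\|=1$, be a half-space that meets $S$.

\begin{lemma}\label{lem:single}
\begin{enumerate}[label=(\alph*)]
\item $\Psi_r(S,\theta)\le\ip\theta y+\frac12$ for all $y\in S$, and $\Psi_r(S,0)\ge-\frac12\log(1+1/(pr^2))$.
\item $\Psi_r(S,\cdot)$ is concave and smooth. Its gradient at $\theta$ is $m\in S$, and it satisfies \eqref{eq:smooth} with $x=m$.
\item $\Psi_r(S\cap C,\theta)\ge\Psi_r(S,\theta+\mu u)-\mu b$ for all $\mu\ge0$.
\item If $\dist(m,C)\ge10r$, then $\Psi_r(S\cap C,\theta)\ge\Psi_r(S,\theta)+1/(4p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
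Let $s=r^2+1/p$.

(a) For the first bound, insert a fixed $y$ in the definition of $E_r$. For the second, minimizing over all $y\in\R^p$ gives $E_r(z;S,0)\ge\|z\|^2/(2s)$. In both cases the resulting integral is Gaussian.

(b) The function $E_r$ is concave in $\theta$, so $\Psi_r$ is concave by H\"older's inequality. Completing the square gives
\[
E_r(z+pr^2h;S,\theta+h)=E_r(z;S,\theta)+p\ip hz+\tfrac12p^2r^2\|h\|^2.
\]
Integrating, with $z$ distributed according to the density above, we get
\begin{equation}\label{eq:tilt}
\Psi_r(S,\theta+h)=\Psi_r(S,\theta)+\tfrac12pr^2\|h\|^2-\tfrac1p\log\E e^{-p\ip hz}.
\end{equation}
Hence $\Psi_r$ is smooth with gradient $m$. The quadratic form $\frac p2\|y\|^2+\|z-y\|^2/(2r^2)-\|z\|^2/(2s)$ is positive semidefinite in $(y,z)$. Partial minimization shows that $E_r-\|z\|^2/(2s)$ is convex in $z$. Lemma~\ref{lem:facts}(b) and \eqref{eq:tilt} now give \eqref{eq:smooth}, because $ps-pr^2=1$. Finally, the definition gives $\Psi_r(S,\theta+h)\ge\Psi_r(S,\theta)+\min_{y\in S}\ip hy$. So $\ip hm\ge\min_{y\in S}\ip hy$ for all $h$, and $m\in S$.

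(c) This holds because $\mu(\ip uy-b)\le0$ on $S\cap C$.

(d) Write $E$ and $E^+\ge E$ for the functions $E_r$ of $S$ and $S\cap C$, and let $q$ be the density of $\ip uz$. Fix $b'\in[b,\ip um]$. For $z$ with $\ip uz>b'$, let $\bar z$ be its projection onto the hyperplane $\ip u\cdot=b'$. Every $y\in C$ satisfies $\|z-y\|^2\ge\|\bar z-y\|^2+(\ip uz-b')^2$. Therefore $E^+(z)\ge E(\bar z)+(\ip uz-b')^2/(2r^2)$. Integrating on the two sides of the hyperplane and using Lemma~\ref{lem:facts}(a), we obtain
\[
\frac{\int e^{-E^+}}{\int e^{-E}}\le\Pr(\ip uz\le b')+r\sqrt{\pi/2}\,q(b')\le1-\frac1e+r\sqrt{\pi/2}\,q(b').
\]
The interval for $b'$ has length at least $10r$, so $q(b')\le1/(10r)$ for some $b'$ in it. The ratio is then at most $0.76<e^{-1/4}$.
\end{proof}

Next, we combine the resolutions.

\begin{lemma}\label{lem:multi}
The multiscale routine is well defined and admissible, and $x_k\in S_{k-1}$. If $v_k\ge10r_j$ with $j\le J$, then $\Delta_k\ge1/(4pj^2)$.
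\end{lemma}
\begin{proof}
In \eqref{eq:Psi}, write $\vartheta_j=\theta+h_j$ with $\sum_jw_jh_j=0$. Let $\mathcal L$ be the linear subspace parallel to the affine hull of $S$. Choose $y_0$ and $\delta>0$ with $y_0+\delta(\mathcal L\cap\Ball^p)\subseteq S$. For $h\perp\mathcal L$, we have $\Psi_r(S,\vartheta+h)=\Psi_r(S,\vartheta)+\ip h{y_0}$. So projecting the $h_j$ onto $\mathcal L$ preserves both the objective and the constraint. For $h_j\in\mathcal L$, Lemma~\ref{lem:single}(a) bounds the objective by $\|\theta\|+\frac12-\delta\sum_jw_j\|h_j\|$. Hence the maximum is attained.

By the Lagrange condition, the gradients $\nabla\Psi_{r_j}(S,\vartheta_j)$ at a maximizer all equal one point $m\in S$. The function $\Psi(S,\cdot)$ is concave, being a partial maximum of a concave function. Using the same $h_j$ at other values of $S$ and $\theta$ gives lower bounds on $\Psi$. In this way $\Psi$ inherits \eqref{eq:smooth} with $x=m$, so its gradient is $m$. It also inherits Lemma~\ref{lem:single}(c). If $v_k\ge10r_j$, then Lemma~\ref{lem:single}(d) applies to all resolutions $i\ge j$. Their total weight is $j^{-2}$, and the other terms do not decrease. This proves the bound on $\Delta_k$.

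Lemma~\ref{lem:step} gives $v_k^2\le2\Delta_k$ and
\[
\Psi(S_k,\theta_k)-\Psi(S_{k-1},\theta_{k-1})\ge\tfrac12\Delta_k+\ip{\ell_k}{x_k}/\lambda-1/\lambda^2.
\]
By Lemma~\ref{lem:single}(a) and \eqref{eq:weights}, the stage starts with potential at least $-\frac12\sum_jw_j\log(1+4^j)\ge-\sum_jjw_j\ge-2$. Also $\Psi(S_k,\theta_k)\le\ip{\theta_k}y+\frac12$ for every constant comparator $y$. Summing gives \eqref{eq:adm}.
\end{proof}

We can now finish the proof. Lemma~\ref{lem:stage} gives $\Reg\le20\sqrt T$ and $\sum_kv_k^2=\Oh(\log T)$. Hence $\sum_kv_k=\Oh(\sqrt{T\log T})$.

For the other bound, consider one stage. Its gains before the closing step sum to less than $16$, so $\sum_kv_k^2\le36$. Split its steps into three groups.
\begin{itemize}
\item The steps with $v_k\ge10r_1=5/\sqrt p$ contribute at most $36\sqrt p/5$ to $\sum_kv_k$.
\item For $2\le j\le J$, at most $64pj^2+1$ steps have $10r_j\le v_k<10r_{j-1}$, by Lemma~\ref{lem:multi}. They contribute $\Oh(\sqrt p\,j^22^{-j})$.
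\item The steps with $v_k<10r_J$ contribute at most $10r_J\lambda^2\le5$.
\end{itemize}
Thus each stage has total violation $\Oh(\sqrt p)$. There are $\Oh(\log T)$ stages, and Lemma~\ref{lem:net} completes the proof.

\subsection{Proof of Theorem~\ref{th:fixed}}\label{app:fixed}

Large violations are limited by a volume argument.

\begin{lemma}\label{lem:cap}
If $x_k\in S_{k-1}$ for all $k$, then $\sum_kv_k^{(p+1)/2}=\Oh_p(1)$.
\end{lemma}
\begin{proof}
Suppose $v_k>0$, and let $u$ be the outward unit normal of $C_k$. The cap $\{z\in x_k+2\Ball^p:\ip u{z-x_k}>2-v_k\}$ lies in $S_{k-1}+2\Ball^p$ and misses $S_k+2\Ball^p$. These caps are therefore disjoint subsets of $3\Ball^p$. Up to a null set, each contains a cone of height $v_k$ and base radius $\sqrt{2v_k}$. Comparing volumes proves the claim.
\end{proof}

\noindent{\bf (i)} We first record the properties of $\Phi$. The function $\Phi_r(S,\cdot)$ is concave, and it is upper semicontinuous by Fatou's lemma. It is finite exactly on the open set of $\vartheta$ with $\ip\vartheta{(y,1)}>0$ for all $y\in S+r\Ball^p$. There it is smooth and strictly concave, and
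\begin{equation}\label{eq:char}
e^{-\Phi_r(S,\vartheta)}=p!\int_{S+r\Ball^p}\ip\vartheta{(y,1)}^{-(p+1)}\,dy.
\end{equation}
Its gradient is the mean of the density proportional to $e^{-\ip\vartheta z}$ on $\mathcal K_r(S)$. By homogeneity, the inner product of this mean with $\vartheta$ is $p+1$.

Suppose $\Phi(S,\theta)>-\infty$. In a decomposition $\theta=\sum_jw_j\vartheta_j$ with finite value, every $\vartheta_j$ is nonnegative on $\mathcal K_{r_J}(S)$. This cone has an interior point, so these decompositions form a bounded set. Hence the maximum is attained. By the Lagrange condition, the $J$ densities at the maximizer have a common mean $\eta(\hat x,1)=\nabla\Phi(S,\theta)$. It satisfies
\begin{equation}\label{eq:mean}
\hat x\in S+r_J\Ball^p,\qquad\eta\ip\theta{(\hat x,1)}=p+1.
\end{equation}
Moreover, $\ip\theta{(y,1)}>0$ for all $y\in S$. For such $y$, restrict \eqref{eq:char} to $y+r_j\Ball^p$ and apply Jensen's inequality. Then average over $j$, using the concavity of the logarithm and \eqref{eq:weights}. This gives the first of the bounds
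\begin{equation}\label{eq:Phirange}
\Phi(S,\theta)\le(p+1)\log\ip\theta{(y,1)}+p\log(1/\varepsilon)+c',\qquad\Phi(S,(0,\beta))\ge(p+1)\log\beta-c',
\end{equation}
where $c'\ge0$ depends only on $p$. The second follows from \eqref{eq:char} and $S+r_j\Ball^p\subseteq2\Ball^p$. We set $c_p=17(p+1)e^{2c'+1}$.

\noindent{\bf (ii)} We next analyze the rule \eqref{eq:conic}. Number the steps from the switch, and write $\Phi_k=\Phi(S_k,\theta_k)$ and $\Delta_k=\Phi(S_k,\theta_{k-1})-\Phi_{k-1}\ge0$. We show by induction that
\begin{equation}\label{eq:induct}
\Phi_k\ge\Phi_{k-1}+\tfrac12\Delta_k-1/(4T).
\end{equation}
The earlier instances of \eqref{eq:induct} give $\Phi_{k-1}\ge\Phi_0-1$. By \eqref{eq:Phirange}, $\ip{\theta_{k-1}}{(y,1)}\ge17(p+1)\sqrt T$ for all $y\in S_{k-1}$. The first $p$ coordinates of $\theta_{k-1}$ have norm at most $T$, and $r_J\le1/T$. So \eqref{eq:mean} yields $\eta_k\le1/(16\sqrt T)$.

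Let $h=(\ell_k,-\ip{\ell_k}{\hat x_k})$. Under each of the $J$ densities, $\ip hz$ has mean zero. Also $|\ip hz|\le4\xi$, where $\xi$ is the last coordinate of $z$ and has mean $\eta_k$. Lemma~\ref{lem:facts}(c) gives
\[
\E e^{-2\ip hz}\le1+\sum_{l\ge2}(8\eta_k)^l\le1+128\eta_k^2\le1+1/(2T).
\]
Adding $2h$ to every $\vartheta_j$ shows that $\Phi(S_{k-1},\theta_{k-1}+2h)\ge\Phi_{k-1}-1/(2T)$. By concavity and monotonicity in $S$, we have $\Phi_k\ge\frac12\Phi(S_k,\theta_{k-1})+\frac12\Phi(S_{k-1},\theta_{k-1}+2h)$. This proves \eqref{eq:induct}.

In particular, $\Phi_k$ is finite. Thus $\ip{\theta_k}{(y,1)}=\beta-\sum_{l\le k}\ip{\ell_l}{\hat x_l-y}$ is positive for all $y\in S_k$. Since $\|x_l-\hat x_l\|\le1/T$, the regret after the switch is at most $\beta+1$. Also $\ip{\theta_k}{(y,1)}\le\beta+3T$, so \eqref{eq:Phirange} and \eqref{eq:induct} give $\sum_k\Delta_k=\Oh_p(\log T)$.

Suppose $v_k>2r_j$, and write $C_k=\{y:\ip uy\le b\}$ with $\|u\|=1$. For every $i\ge j$, we have $\ip u{\hat x_k}>b+r_i$. The cone $\mathcal K_{r_i}(S_k)$ lies in the half-space $\{(z',\xi):\ip u{z'}\le(b+r_i)\xi\}$, which excludes the common mean. By Lemma~\ref{lem:facts}(a), the $i$-th term increases by at least $-\log(1-1/e)>1/3$. Hence $\Delta_k\ge1/(3j^2)$, and only $\Oh_p(j^2\log T)$ steps have $v_k>2r_j$. Since $2r_1=\varepsilon$, the steps after the switch satisfy
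\begin{equation}\label{eq:small}
\sum_{k:\,v_k\le\varepsilon}v_k\le2r_JT+\sum_{j=2}^J2r_{j-1}\,\Oh_p(j^2\log T)=\Oh_p(1+\varepsilon\log T).
\end{equation}

\noindent{\bf (iii)} It remains to combine the two parts. Before the switch, $\lambda^2>T$, so stages are closed only by their gains. By \eqref{eq:adm}, a closed stage has regret at most $-4\lambda$, and an open one has regret at most $4\lambda$. If the switch never occurs, the total is at most $4\lambda_0$. If it occurs at scale $\lambda\ge\beta$, the total is at most $4\lambda_0-4\lambda+\beta+1$. In both cases $\Reg\le8\sqrt T+1$.

All points satisfy $x_k\in S_{k-1}$. For $p=1$, Lemma~\ref{lem:cap} already bounds the violation by a constant. Let $p\ge2$. There are $\Oh_p(1+\log\log T)$ stages before the switch, and each has violation $\Oh(\sqrt p)$ by Appendix~\ref{app:static}. By Lemma~\ref{lem:cap}, the steps with $v_k>\varepsilon$ contribute $\Oh_p(\varepsilon^{-(p-1)/2})$. This term and \eqref{eq:small} are both $\Oh_p((\log T)^{(p-1)/(p+1)})$. Lemma~\ref{lem:net} completes the proof.

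\subsection{Proof of Theorem~\ref{th:lower}}\label{app:lower}

Give all agents the same linear loss $f_t$ and the same scalar affine constraint function, which we call $g_t$ here. The point $\bar x_t=\E[\frac1n\sum_ix_{i,t}]$ is determined by the functions of the earlier rounds. Choosing $f_t$ and $g_t$ in terms of $\bar x_t$ therefore defines a deterministic instance. The expected network regret equals $\sum_t(f_t(\bar x_t)-f_t(y_t))$. By Jensen's inequality, the expected violation is at least $\sum_t[g_t(\bar x_t)]_+$.

Both parts of the theorem use the following \emph{phase} of $L$ rounds. Write $x=(a,z)\in\R^q\times\R^{d-1}$ with $q+d-1\le p$, ignore any further coordinates, and set $z_d=0$. The phase has parameters $h,A\in(0,1]$, a unit vector $u\in\R^q$, and a point $c\in\frac12\Ball^q$. We require $\ip uc\ge h$ and $d\le hL/20$.

As long as fewer than $d$ cuts have been issued in the phase, the loss is $f_t(x)=-A\ip ua$. In such a round, if $\ip u{\bar a_t}>\ip uc-h/4$, we issue the next cut. The $i$-th cut is
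\[
g_t(x)=\frac{\ip u{a-c}+h/2}{\sqrt d}+s_iz_i,\qquad\text{where }s_i\in\{-1,1\}\text{ satisfies }s_i\bar z_{t,i}\ge0.
\]
All functions not specified are zero. The origin satisfies every cut, and all gradients have norm at most $\sqrt2$.

Call the phase \emph{complete} if it has $d$ cuts. Each cut is violated by at least $h/(4\sqrt d)$, so a complete phase has violation at least $h\sqrt d/4$.

The \emph{target} of the phase is the point $y=(c,z)\in\Ball^p$, where $z_i=-s_ih/(2\sqrt d)$ for each issued cut $i<d$, and $z_i=0$ otherwise. It satisfies all cuts of the phase with $i<d$. A round with nonzero loss and no cut has regret at least $Ah/4$ against $y$. A round with a cut has regret at least $-2A$ against any point. Hence an incomplete phase has regret at least
\begin{equation}\label{eq:incomplete}
A\big((L-d)h/4-2d\big)\ge ALh/8
\end{equation}
against its target.

\noindent{\bf (a)} Take $q=1$, $u=A=1$, $c=h=1/2$, $L=\lceil200\Lambda\rceil$ and $d=\min\{p,\lfloor L/100\rfloor\}$. Run $K=\lfloor T/L\rfloor$ phases. In each phase the benchmark sits at the target, except that it moves to the origin in the round of the $d$-th cut. This benchmark belongs to $\mathcal X_T$ and has $P_T\le2K$. Its regret is at least $L/16$ in an incomplete phase and at least $-2d\ge-L/50$ in a complete one.

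If at least half of the phases were incomplete, the regret would be at least $KL(1/32-1/100)>KL/50$. But $T<2KL$, so the hypothesis bounds the regret by $T/200+2\Lambda K<KL/50$. Thus at least half of the phases are complete, and the violation is at least $K\sqrt d/16$. Since $K\ge T/(402\Lambda)$ and $d\ge\min\{p,\Lambda\}$, part (a) follows.

\noindent{\bf (b)} Let $K=\lfloor\gamma(\log T)/10\rfloor$ and $L=\lfloor T/K\rfloor$. Suppose we have pairs $(u_k,c_k)$, $k\in[K]$, that are valid phase parameters and satisfy
\begin{equation}\label{eq:chain}
h\le\ip{u_j}{c_j-c_k}\le4h(k-j)^2\quad\text{for all }j<k.
\end{equation}
Run phase $k$ with $(u_k,c_k)$ and $A_k=100^{k-K}$. After the first incomplete phase, make all functions zero.

Suppose phase $k$ is incomplete, and let $y$ be its target. By the left inequality in \eqref{eq:chain} and $|z_i|\le h/(2\sqrt d)$, the point $y$ also satisfies all cuts of earlier phases. It is therefore a static benchmark. By the right inequality, phase $j<k$ has regret at least
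\[
-A_j\big(4h(k-j)^2L+2d\big)\ge-5A_jLh(k-j)^2
\]
against $y$. Since $5\sum_{l\ge1}l^2100^{-l}<1/16$, \eqref{eq:incomplete} shows that the total regret is at least $A_kLh/16\ge T^{-\gamma/2}Lh/16$. In both constructions below, $Lh$ is at least a constant times $T/\log^2T$. So this regret exceeds $T^{1-\gamma}$ for large $T$, a contradiction. Hence all phases are complete, and
\begin{equation}\label{eq:total}
\E[\NetCCV]\ge Kh\sqrt d/4.
\end{equation}

\noindent{\bf (b-1)} Let $p\ge16\log\log T$ and $q=\lceil p/2\rceil$. Take a maximal family of unit vectors in $\R^q$ with pairwise inner products at most $1/2$. The corresponding caps cover the sphere. By Lemma~\ref{lem:facts}(d), the family has at least $e^{q/8}\ge\log T\ge K$ members. Choose $u_1,\dots,u_K$ from it, and set $c_k=u_k/2$ and $h=1/4$. Then \eqref{eq:chain} holds. With $d=\min\{\lfloor p/2\rfloor+1,\lfloor L/80\rfloor\}$, \eqref{eq:total} is the first bound in part (b).

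\noindent{\bf (b-2)} Let $p\ge2$ be fixed, and take $q=p$ and $d=1$. Put $m=\lceil K^{1/(p+1)}\rceil$, $\delta=1/(4m\sqrt p)$ and $h=\delta^2/2$. For $\xi\in\{0,\delta,\dots,(m-1)\delta\}^{p-1}$ and $l\in\{0,\dots,m^2-1\}$, let
\[
c=\big(\xi,\tfrac14-\|\xi\|^2-l\delta^2\big),\qquad u=(2\xi,1)/\sqrt{1+4\|\xi\|^2}.
\]
These $m^{p+1}\ge K$ pairs satisfy $\|c\|\le1/2$ and $\ip uc\ge h$. Order them by increasing $l$. Within each layer, follow a Hamiltonian path of the grid, and reverse its direction in alternate layers. For $j<k$, we then have
\[
\ip{(2\xi_j,1)}{c_j-c_k}=\|\xi_j-\xi_k\|^2+(l_k-l_j)\delta^2\in\big[\delta^2,\ 2\delta^2(k-j)^2\big].
\]
Since $1\le\|(2\xi_j,1)\|\le2$, this gives \eqref{eq:chain}. The requirement $d\le hL/20$ holds for large $T$. Finally, $h\ge K^{-2/(p+1)}/(128p)$, so \eqref{eq:total} is the second bound in part (b).

\end{document}
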